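\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\hb}{\widehat\beta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{A short proof of solvability and sliding mode control\\
for the viscous Cahn--Hilliard system}
\author{Claude}
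\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the viscous Cahn--Hilliard system with a possibly singular
potential and a feedback term $S(\phi-\phi^*)$ in the chemical potential~$\mu$.
The target $\phi^*$ depends on space and time. Colli, Gilardi and Marinoschi
proved that this system is well posed. For $S=\rho\sign$ they also proved
further regularity and showed that $\phi$ reaches $\phi^*$ in finite time, if
$\mu$ satisfies a Dirichlet condition, $\rho$ is large and the domain is small.
We derive all these results from one energy inequality for the difference of
two trajectories, without approximating the system and without a comparison
principle. The smallness of the domain is no longer needed. The Neumann
condition for $\mu$ is covered as well, when the target has the conserved mass.
\end{abstract}

\section{Introduction}

The subject of this paper is the system
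\begin{align}
 &\dt\phi-\Delta\mu=0, \label{I1}\\
 &\tau\dt\phi-\Delta\phi+\beta(\phi)+\pi(\phi)+S(\phi-\phi^*)\ni\mu+g \label{I2}
\end{align}
in $\Omega\times(0,T)$, where $\Omega\subset\R^3$ is bounded. For $S=0$ it is
the phase separation model of Cahn and Hilliard~\cite{CH}, with the viscosity
term of Novick-Cohen~\cite{NC}. The derivative of the potential is split into a
maximal monotone graph $\beta$ and a Lipschitz function~$\pi$, which allows for
the quartic, logarithmic and double obstacle potentials. The order parameter
$\phi$ satisfies the homogeneous Neumann condition, and the chemical potential
$\mu$ satisfies a Neumann or a Dirichlet condition.

The last term on the left of \eqref{I2} is a feedback, the main example being
$S=\rho\sign$ with a gain $\rho>0$. One says that a \emph{sliding mode} occurs
if $\phi(t)=\phi^*(t)$ from some time $T^*<T$ on; see \cite{Ut} for the
finite-dimensional theory.

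Sliding modes for phase field systems were first studied by Barbu, Colli,
Gilardi, Marinoschi and Rocca~\cite{BCGMR}, and related systems are treated
in~\cite{CM,Co}. In \cite{BCGMR} the nonlocal feedback
$\rho v/\|v\|_{L^2(\Omega)}$ works on every domain, whereas the result for the
pointwise sign requires a small domain. The same restriction appears in
\cite{CGMR}, for a tumor growth model of viscous Cahn--Hilliard type, and in
the paper \cite{CGM} by Colli, Gilardi and Marinoschi, which concerns
\eqref{I1}--\eqref{I2}. The proofs in \cite{CGM} use a Yosida regularization, a
Faedo--Galerkin scheme and six a~priori estimates. These lead to a bound of the
form $C|\Omega|^{2/3}\rho+c$ for $\|\mu\|_\infty$. If $|\Omega|$ is small, the
feedback then dominates $\mu$ pointwise, and $|\phi-\phi^*|$ can be compared
with the solution of an ordinary differential equation. We know of no other
proof of the sliding mode theorem of~\cite{CGM}.

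We reprove both theorems of \cite{CGM}. Our main point is that the sliding mode
requires no estimate of $\mu$ at all. Solving \eqref{I1} for $\mu$ turns
$\tau\dt\phi-\mu$ into $B\dt\phi$, with $B$ symmetric and positive definite,
and the target solves the resulting equation with a bounded right-hand side.
Testing the difference of the two equations by $\chi=\phi-\phi^*$ gives
\[
 \frac12\frac{d}{dt}(B\chi,\chi)+\|\chi\|_{H^1(\Omega)}^2
 +(\rho-M)\|\chi\|_{L^1(\Omega)}\le\omega\,(B\chi,\chi),
\]
with $M$ and $\omega$ independent of~$\rho$. The two dissipative terms together
control a multiple of $(\rho-M)^{1/2}(B\chi,\chi)^{3/4}$. As $3/4<1$, the
function $\chi$ vanishes in finite time if $\rho$ is large. The same test,
applied to other pairs of trajectories, gives continuous dependence,
regularity, and the monotonicity from which existence follows.

The ingredients have earlier sources. Combining diffusion and absorption by
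interpolation is the classical energy method for finite time
extinction~\cite{ADS}. For damped Schr\"odinger equations, an $L^1$ dissipation
is exploited by Carles and Gallo~\cite{CG}, and B\'egout and D\'{\i}az~\cite{BD}
let it absorb a bounded forcing, as we do. The elimination of $\mu$ is taken
from~\cite{CGMR,CGM}. So is the computation for continuous dependence, and our
integration by parts in \eqref{parts} is a finite difference version of one
in~\cite{CGM}. The subdifferential treatment of the mass constraint goes back
to~\cite{KNP}. What is new here is the use of the energy method for this
control problem, and the reduction of both theorems to one inequality.

Section~\ref{S2} contains the statements and two lemmas. The remaining sections
are independent of each other. Sections~\ref{S3} and~\ref{S4} prove
well-posedness, and Section~\ref{S5} proves regularity and the sliding mode
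property.

\section{Statement of the problem}\label{S2}

Let $\Omega\subset\R^3$ be open, bounded, connected and smooth, let $T>0$, and
put $Q:=\Omega\times(0,T)$. We use the spaces
\begin{gather*}
 H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad V_0:=H^1_0(\Omega),\\
 W:=\{v\in H^2(\Omega):\partial_\nu v=0\},\qquad W_0:=H^2(\Omega)\cap V_0 .
\end{gather*}
The inner product and the norm of $H$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and
$\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We take
$\|v\|_V^2=\|v\|^2+\|\nabla v\|^2$ and $\mean v:=|\Omega|^{-1}\iO v$.

The structural assumptions are those of~\cite{CGM}:
\begin{align}
 &\tau>0,\qquad \pi:\R\to\R\ \text{ is Lipschitz with constant } L, \label{h1}\\
 &\beta=\partial\hb,\quad \hb:\R\to[0,+\infty]\ \text{ is convex and l.s.c.},
   \quad\hb(0)=0, \label{h2}\\
 &S=\partial\widehat S,\quad \widehat S:H\to\R\ \text{ is convex and l.s.c.},
   \quad\|v\|\le C_S(\|u\|+1)\ \text{ if } v\in S(u). \label{h3}
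\end{align}
We write $\beta^\circ(r)$ and $S^\circ(u)$ for the elements of least norm of
$\beta(r)$ and $S(u)$. The data satisfy
\begin{equation}\label{h4}
 g,\ \phi^*\in L^2(0,T;H),\qquad \phi_0\in V,\qquad \hb(\phi_0)\in L^1(\Omega).
\end{equation}

\step{The two boundary conditions}
In the Dirichlet case we set $\cV:=V_0$ and $\cW:=W_0$. (A nonzero boundary
datum is removed by subtracting its harmonic extension from $\mu$ and adding it
to~$g$.) In the Neumann case we set $\cV:=V$ and $\cW:=W$, and we assume that
\begin{equation}\label{h5}
 m_0:=\mean\phi_0\ \text{ is an interior point of } D(\beta)
 \qquad\text{if }\cV=V.
\end{equation}
A \emph{solution} is a quadruple $(\phi,\mu,\xi,\zeta)$ such that
\begin{align}
 &\phi\in H^1(0,T;H)\cap L^2(0,T;V),\quad \mu\in L^2(0,T;\cV),\quad
   \xi,\zeta\in L^2(0,T;H), \label{p1}\\
 &\phi(0)=\phi_0,\quad \xi\in\beta(\phi)\ \text{ a.e.\ in }Q,\quad
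   \zeta\in S(\phi-\phi^*)\ \text{ a.e.\ in }(0,T), \label{p2}
\end{align}
and, a.e.\ in $(0,T)$,
\begin{align}
 &(\dt\phi,v)+\iO\nabla\mu\cdot\nabla v=0
   &&\forall v\in\cV, \label{p3}\\
 &(\tau\dt\phi+\xi+\pi(\phi)+\zeta,v)+\iO\nabla\phi\cdot\nabla v=(\mu+g,v)
   &&\forall v\in V. \label{p4}
\end{align}

\begin{theorem}\label{T1}
Assume \eqref{h1}--\eqref{h5}. Then a solution exists. Its component $\phi$ is
unique, and so is $\mu$ if $\cV=V_0$. Moreover, let
$(\phi_i,\mu_i,\xi_i,\zeta_i)$, $i=1,2$, be solutions for the data
$(g_i,\phi_{0,i},\phi_i^*)$, with $\mean\phi_{0,1}=\mean\phi_{0,2}$ if $\cV=V$.
Then
\begin{multline}\label{cd}
 \|\phi_1-\phi_2\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\\
 \le C\Bigl(\|g_1-g_2\|_{L^2(0,T;H)}+\|\phi_{0,1}-\phi_{0,2}\|
 +\|\phi_1^*-\phi_2^*\|_{L^2(0,T;H)}^{1/2}\Bigr),
\end{multline}
where $C$ depends only on the structure, $\Omega$, $T$ and a bound $N$ for the
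norms of $\phi_i$ and $\phi^*_i$ in $L^2(0,T;H)$.
\end{theorem}

In the second theorem $\widehat S(u)=\rho\|u\|_1$ with $\rho>0$. Then
$\zeta\in S(u)$ means that $\zeta\in\rho\sign u$ a.e.\ in~$\Omega$, where
$\sign0=[-1,1]$.

\begin{theorem}\label{T2}
Assume \eqref{h1}--\eqref{h5}, with $\widehat S=\rho\|\cdot\|_1$.

\smallskip\noindent
{\rm(i)} Suppose that
\begin{equation}\label{hreg}
\begin{gathered}
 g\in H^1(0,T;H),\qquad \phi_0\in W,\qquad \beta^\circ(\phi_0)\in H,\\
 \phi^*\in H^1(0,T;H)\cap W^{2,1}(0,T;L^1(\Omega)).
\end{gathered}
\end{equation}
Then, for every $\rho>0$, every solution satisfies
\begin{gather*}
 \phi\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W)
   \subset L^\infty(Q),\\
 \mu\in L^\infty(0,T;\cW)\subset L^\infty(Q),\qquad \xi\in L^\infty(0,T;H).
\end{gather*}
{\rm(ii)} Suppose that
\begin{equation}\label{hsl}
 \phi^*\in L^2(0,T;W),\qquad
 g,\ \phi^*,\ \dt\phi^*,\ \Delta\phi^*,\ \beta^\circ(\phi^*)\in L^\infty(Q),
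\end{equation}
and, if $\cV=V$, that $\mean\phi^*(t)=m_0$ for all~$t$. Then there is
$\rho^*>0$ with the following property: for every $\rho>\rho^*$ there is
$T^*\in(0,T)$ such that $\phi(t)=\phi^*(t)$ for all $t\in[T^*,T]$.
\end{theorem}

\begin{remark}
Theorem~\ref{T1} is the well-posedness theorem of \cite{CGM}, and
Theorem~\ref{T2} contains the sliding mode theorem of that paper. The latter
assumes \eqref{hreg}, \eqref{hsl}, $g\in H^1(0,T;H)\cap L^\infty(Q)$,
$\beta^\circ(\phi_0)\in L^\infty(\Omega)$ and $\cV=V_0$, and it asserts the
sliding mode only for $|\Omega|<\delta^*$. Here any $\delta^*$ will do. In the
Neumann case the mean value of $\phi$ is conserved, so our condition on
$\mean\phi^*(t)$ is necessary at least for $t\ge T^*$.
\end{remark}

\begin{remark}
The regularity of $\mu$ is printed in \cite{CGM} as $L^\infty(0,T;W)$. Since
$\cV=V_0$ there, $W$ has to be read as~$W_0$. Indeed, $\partial_\nu\mu=0$ would
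force $\mean\phi$ to be constant, and this fails in a sliding mode whenever
$\mean\phi^*$ varies.
\end{remark}

\step{Elimination of the chemical potential}
Let $Z\subset H$ be $\{0\}$ if $\cV=V_0$, and the space of constants if
$\cV=V$. Put $K:=\phi_0+Z^\perp$. For $v\in H$ define
$\cL v\in\cV\cap Z^\perp$ by
\[
 \iO\nabla\cL v\cdot\nabla w=(v,w)\qquad\forall w\in\cV\cap Z^\perp .
\]
By the Poincar\'e inequality and elliptic regularity, $\cL$ is well defined and
bounded from $H$ into $\cW\subset L^\infty(\Omega)$. It is symmetric and
nonnegative on $H$, because $(v,\cL w)=\iO\nabla\cL v\cdot\nabla\cL w$. Hence
\[
 B:=\tau I+\cL,\qquad \|v\|_B:=(Bv,v)^{1/2}
\]
define an equivalent Hilbert norm on $H$, with $\|v\|_B^2\ge\tau\|v\|^2$.

Equation \eqref{p3} says exactly that $\dt\phi\in Z^\perp$ and
$\mu+\cL\dt\phi\in Z$. So, given \eqref{p1}--\eqref{p2}, elliptic regularity
shows that \eqref{p3}--\eqref{p4} are equivalent to
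\begin{gather}
 \phi(t)\in W\cap K\ \text{ for a.a.\ }t,\qquad
 \mu=\ell-\cL\dt\phi\ \text{ with }\ \ell\in L^2(0,T;Z), \label{r1}\\
 B\dt\phi-\Delta\phi+\xi-\ell+\pi(\phi)=g-\zeta. \label{r2}
\end{gather}
Accordingly, we define a multivalued operator $A$ in $H$ by
\[
 Au:=\{-\Delta u+\xi-\ell:\ \xi\in H,\ \xi\in\beta(u)\text{ a.e.},\ \ell\in Z\}
 \quad\text{if } u\in W\cap K,
\]
and $Au:=\emptyset$ otherwise. For $0<s\le T$, we say that
$u\in H^1(0,s;H)\cap L^2(0,s;V)$ is \emph{driven by} $f\in L^2(0,s;H)$ if
\[
 B\dt u+Au+\pi(u)\ni f\qquad\text{a.e.\ in }(0,s).
\]
Thus the component $\phi$ of any solution is driven by $g-\zeta$.

\begin{lemma}\label{L1}
Let $u_1,u_2$ be driven by $f_1,f_2$ on $(0,s)$, and put $u:=u_1-u_2$ and
$\omega:=(L+1)/\tau$. Then
\begin{equation}\label{basic}
 \frac12\frac{d}{dt}\|u\|_B^2+\|u\|_V^2\le\omega\|u\|_B^2+(f_1-f_2,u)
 \qquad\text{a.e.\ in }(0,s).
\end{equation}
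If $p\in L^1(0,s;H)$ and $a\ge0$ satisfy
$\int_0^t(f_1-f_2,u)\le\int_0^t(p,u)+a$ for all $t\in[0,s]$, then
\begin{equation}\label{stab}
 \|u\|_{C([0,s];H)\cap L^2(0,s;V)}
 \le c\,\bigl(\|u(0)\|+\|p\|_{L^1(0,s;H)}+a^{1/2}\bigr),
\end{equation}
where $c$ depends only on $\tau$, $L$, $\Omega$ and~$T$.
\end{lemma}

\begin{proof}
Multiply the difference of the two equations by $u$. The terms in $Z$ drop out
because $u\in Z^\perp$, the terms in $\beta$ give a nonnegative contribution,
and the terms in $\pi$ are bounded by $L\|u\|^2$. Adding $\|u\|^2$ to both
sides gives \eqref{basic}. By the Gronwall lemma, for $t\le s$,
\[
 \frac12\|u(t)\|_B^2+\int_0^t\|u\|_V^2\le e^{2\omega T}
 \Bigl(\frac12\|u(0)\|_B^2+\|p\|_{L^1(0,s;H)}\|u\|_{C([0,s];H)}+a\Bigr).
\]
Taking the supremum over $t$ and using the Young inequality, we get
\eqref{stab}.
\end{proof}

The second lemma is a standard elliptic estimate, which we prove for
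completeness.

\begin{lemma}\label{L2}
Let $q=-\Delta u+\xi-\ell\in Au$, with $\xi$ and $\ell$ as in the definition
of~$A$. Then
\[
 \|u\|_W+\|\xi\|+|\ell|\le c\,(1+\|u\|)(1+\|q\|),
\]
where $c$ depends only on $\Omega$, $\hb$ and~$m_0$.
\end{lemma}

\begin{proof}
If $\cV=V_0$, then $\ell=0$. If $\cV=V$, fix $\delta>0$ such that
$r_\pm:=m_0\pm\delta\in D(\beta)$, and multiply $q$ by $u-r_\pm$. Since
$\xi(u-r_\pm)\ge-\hb(r_\pm)$, we obtain
\[
 \pm\,\delta|\Omega|\,\ell\le\|q\|\,\|u-r_\pm\|+|\Omega|\,\hb(r_\pm),
\]
which bounds $|\ell|$. It now suffices to show that $(-\Delta u,\xi)\ge0$, for
then $\|\Delta u\|^2+\|\xi\|^2\le\|q+\ell\|^2$ and elliptic regularity applies.

The set $\beta(r)$ has more than one element for at most countably many~$r$.
On each level set of $u$ we have $\Delta u=0$ a.e., by two applications of the
fact that the gradient of an $H^1$ function vanishes a.e.\ on its level sets
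\cite[Lemma~7.7]{GT}. Hence $\xi\Delta u=\beta^\circ(u)\Delta u$ a.e. The Yosida
approximations $\beta_\varepsilon$ are nondecreasing and Lipschitz, and
$\beta_\varepsilon(u)\to\beta^\circ(u)$ a.e.\ with
$|\beta_\varepsilon(u)|\le|\xi|$. Therefore
$(-\Delta u,\xi)=\lim_{\varepsilon\to0}\iO\beta_\varepsilon'(u)|\nabla u|^2\ge0$.
\end{proof}

\section{Partial uniqueness and continuous dependence}\label{S3}

Take two solutions as in Theorem~\ref{T1}. They share the same set $K$, and
$\phi_i$ is driven by $f_i:=g_i-\zeta_i$. By the monotonicity of $S$,
\[
 (f_1-f_2,\phi_1-\phi_2)\le(g_1-g_2,\phi_1-\phi_2)
 -(\zeta_1-\zeta_2,\phi_1^*-\phi_2^*).
\]
By \eqref{h3}, $\|\zeta_i\|_{L^2(0,T;H)}\le C_S(2N+T^{1/2})$. So \eqref{stab}
applies with
\[
 p=g_1-g_2,\qquad a=2C_S(2N+T^{1/2})\,\|\phi_1^*-\phi_2^*\|_{L^2(0,T;H)},
\]
and gives \eqref{cd}. In particular $\phi$ is unique. If $\cV=V_0$, then
$\mu=-\cL\dt\phi$ is unique too.\qed

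\section{Existence for the generalized problem}\label{S4}

We use four textbook facts from~\cite{Br}. Here $X$ is a Hilbert space and
$\Psi:X\to(-\infty,+\infty]$ is convex, proper and l.s.c.
\begin{enumerate}
\item[(a)] A monotone operator $F$ in $X$ is maximal if and only if $I+F$ is
onto (Minty's theorem, \cite[Prop.~2.2]{Br}).
\item[(b)] If $F$ and $G$ are maximal monotone and $D(G)=X$, then $F+G$ is
maximal monotone \cite[Cor.~2.7]{Br}.
\item[(c)] If $F$ is maximal monotone and
$\Psi((I+\lambda F)^{-1}v)\le\Psi(v)$ for all $v\in X$ and $\lambda>0$, then
$F+\partial\Psi$ is maximal monotone \cite[Prop.~2.17]{Br}.
\item[(d)] If $P:X\to X$ is Lipschitz, $f\in L^2(0,T;X)$ and
$\Psi(u_0)<+\infty$, then the problem $u'+\partial\Psi(u)+P(u)\ni f$,
$u(0)=u_0$ has a solution $u\in H^1(0,T;X)$, and $\Psi(u)$ is bounded on
$[0,T]$ \cite[Thm.~3.6 and Prop.~3.12]{Br}.
\end{enumerate}

\step{The problem without feedback}
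Let $\Phi_0(v):=\frac12\|\nabla v\|^2+\iO\hb(v)$ for $v\in V$, and
$\Phi_0:=+\infty$ on $H\setminus V$. The resolvents of $\beta$ are
$1$-Lipschitz on $\R$, so they do not increase the Dirichlet integral. By~(c),
the operator $-\Delta+\beta$, with the Neumann condition, is maximal monotone
in~$H$. It is contained in $\partial\Phi_0$, hence equal to it.

Let $\Phi:=\Phi_0$ on $K$ and $\Phi:=+\infty$ elsewhere. We claim that
$\partial\Phi=A$. Only the inclusion $\partial\Phi\subset A$ in the Neumann
case remains to be proved. Given $q\in\partial\Phi(u)$, consider
\[
 j(m):=\inf\{\Phi_0(v)-(q,v):\ v\in H,\ \mean v=m\}.
\]
This function is convex. It is never $-\infty$ by the Poincar\'e inequality,
and it is finite near $m_0$ by~\eqref{h5}. So it has a subgradient at $m_0$,
which we write as $|\Omega|\ell$. Since $j(m_0)=\Phi_0(u)-(q,u)$, it follows
that $q+\ell\in\partial\Phi_0(u)$. This proves the claim.

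For the inner product $(B\cdot,\cdot)$, the subdifferential of $\Phi$ is
$B^{-1}A$. We apply (d) with this inner product, with $P=B^{-1}\pi$ and with
the right-hand side $B^{-1}f$. We find that every $f\in L^2(0,T;H)$ drives some
$u$ with $u(0)=\phi_0$.

\step{Adding the feedback}
Let $\cH$ be $L^2(0,T;H)$ with the inner product
$[u,v]:=\int_0^Te^{-2\omega t}(u,v)\,dt$. Define two operators in $\cH$ by
\begin{align*}
 f\in\cA u&\iff u\text{ is driven by }f\text{ and }u(0)=\phi_0,\\
 \zeta\in\cS u&\iff \zeta(t)\in S(u(t)-\phi^*(t))\text{ for a.a.\ }t.
\end{align*}
We have just seen that $\cA$ is onto. Multiplying \eqref{basic} by
$e^{-2\omega t}$ and integrating, we get
\[
 [f_1-f_2,u_1-u_2]\ge[u_1-u_2,u_1-u_2]\qquad\text{if } f_i\in\cA u_i .
\]
So $\cA-I$ is monotone, and it is maximal by~(a).

The operator $\cS$ is monotone. It is maximal because
$u=\phi^*+(I+S)^{-1}(f-\phi^*)$ solves $u+\cS u\ni f$. Moreover $D(\cS)=\cH$.
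Indeed, $D(S)=H$ since $\widehat S$ is finite and l.s.c. For $u\in\cH$, the
function $S^\circ(u-\phi^*)$ is measurable, as a pointwise limit of Yosida
approximations, and it lies in $\cH$ by~\eqref{h3}.

By (b), $\cA-I+\cS$ is maximal monotone. By (a), $\cA+\cS$ is onto. Hence there
are $\phi$ and $\zeta\in\cS\phi$ with $g-\zeta\in\cA\phi$.

\step{Conclusion}
The function $q:=g-\zeta-B\dt\phi-\pi(\phi)$ lies in $L^2(0,T;H)$, and
$q(t)\in A\phi(t)$ for a.a.~$t$. By Lemma~\ref{L2}, $\phi\in L^2(0,T;W)$. It
remains to choose $\ell(t)$ measurably. If $\cV=V_0$, take $\ell=0$. If
$\cV=V$, the numbers $\ell$ such that
$q(t)+\Delta\phi(t)+\ell\in\beta(\phi(t))$ a.e.\ in $\Omega$ form a nonempty
closed interval, which is bounded by Lemma~\ref{L2}. Take its left endpoint,
\[
 \ell(t):=\esssup_\Omega\bigl(\inf\beta(\phi(t))-q(t)-\Delta\phi(t)\bigr).
\]
It is measurable in $t$ by Fubini's theorem, since $r\mapsto\inf\beta(r)$ is
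monotone. Lemma~\ref{L2} now gives $\ell\in L^2(0,T;Z)$. With
$\xi:=q+\Delta\phi+\ell$ and $\mu:=\ell-\cL\dt\phi$, the conditions
\eqref{p1}--\eqref{p2} and \eqref{r1}--\eqref{r2} hold. This completes the
proof of Theorem~\ref{T1}.\qed

\section{Existence of a sliding mode}\label{S5}

We prove Theorem~\ref{T2}. Let $(\phi,\mu,\xi,\zeta)$ be any solution. Then
$\phi$ is driven by $g-\zeta$, and
\begin{equation}\label{zeta}
 |\zeta|\le\rho,\qquad \zeta\,(\phi-\phi^*)=\rho\,|\phi-\phi^*|
 \qquad\text{a.e.\ in }Q.
\end{equation}
We apply Lemma~\ref{L1} three times, comparing $\phi$ with its initial value,
with its time translates, and with the target.

\step{Regularity}
Assume \eqref{hreg} and let $0<h<T$. In this step $c$ denotes constants that
may depend on $\rho$, but not on~$h$.

The constant trajectory $\phi_0$ is driven by
$g_0:=-\Delta\phi_0+\beta^\circ(\phi_0)+\pi(\phi_0)\in H$. We use \eqref{stab}
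on $(0,h)$ with $a=0$ and $p=g-\zeta-g_0\in L^\infty(0,T;H)$. This gives
\begin{equation}\label{init}
 \|\phi(h)-\phi_0\|\le ch .
\end{equation}

Next, write $\delta_hv(t):=v(t+h)-v(t)$. On $(0,T-h)$, the translate
$\phi(\cdot+h)$ is driven by $(g-\zeta)(\cdot+h)$, and the monotonicity of $S$
gives
\[
 (\delta_hg-\delta_h\zeta,\delta_h\phi)
 \le(\delta_hg,\delta_h\phi)-(\delta_h\zeta,\delta_h\phi^*).
\]
The function $\sigma(t):=\int_t^{t+h}\zeta$ satisfies $\dt\sigma=\delta_h\zeta$
and $|\sigma|\le\rho h$. Both $\sigma$ and $\delta_h\phi^*$ lie in
$H^1(0,T-h;H)$, so we may integrate by parts. For $t\le T-h$,
\begin{align}
 -\int_0^t(\delta_h\zeta,\delta_h\phi^*)
 &=-(\sigma,\delta_h\phi^*)\Big|_0^t+\int_0^t(\sigma,\delta_h\dt\phi^*)\notag\\
 &\le\rho h^2\Bigl(2\|\dt\phi^*\|_{L^\infty(0,T;L^1(\Omega))}
 +\|\dt^2\phi^*\|_{L^1(Q)}\Bigr). \label{parts}
\end{align}
Thus \eqref{stab} applies with $a=ch^2$ and $p=\delta_hg$, where
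$\|p\|_{L^1(0,T-h;H)}\le ch$. Together with \eqref{init}, it yields
\[
 \|\delta_h\phi\|_{L^\infty(0,T-h;H)\cap L^2(0,T-h;V)}\le ch .
\]
Hence $\phi\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)$. By \eqref{r2},
$-\Delta\phi+\xi-\ell$ then lies in $L^\infty(0,T;H)$. Lemma~\ref{L2} gives
$\phi\in L^\infty(0,T;W)$, $\xi\in L^\infty(0,T;H)$ and
$\ell\in L^\infty(0,T;Z)$. Finally,
$\mu=\ell-\cL\dt\phi\in L^\infty(0,T;\cW)$. Since
$H^2(\Omega)\subset L^\infty(\Omega)$, part (i) is proved.

\step{Reaching the target}
Now assume the hypotheses of (ii); the previous step is not used. The target
takes its values in $K$, so it is driven by
\[
 g^*:=\tau\dt\phi^*+\cL\dt\phi^*-\Delta\phi^*+\beta^\circ(\phi^*)+\pi(\phi^*).
\]
This function is bounded, by \eqref{hsl} and because $\cL$ maps $H$ boundedly
into $L^\infty(\Omega)$. Put $M:=\|g-g^*\|_{L^\infty(Q)}$, which does not
depend on $\rho$, and $\chi:=\phi-\phi^*$. From \eqref{basic} and \eqref{zeta},
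\begin{equation}\label{energy}
 \frac12\frac{d}{dt}\|\chi\|_B^2+\|\chi\|_V^2+(\rho-M)\|\chi\|_1
 \le\omega\|\chi\|_B^2 .
\end{equation}
The H\"older inequality gives $\|v\|^3\le\|v\|_1\|v\|_4^2$, and
$V\subset L^4(\Omega)$. So there is $\kappa>0$, depending only on $\Omega$
and~$\tau$, such that
\[
 \kappa^2\|v\|_B^3\le\|v\|_1\|v\|_V^2\qquad\forall v\in V.
\]
Let $\rho>M$ and $b:=\kappa(\rho-M)^{1/2}$. Then
\[
 \|\chi\|_V^2+(\rho-M)\|\chi\|_1
 \ge2(\rho-M)^{1/2}\|\chi\|_1^{1/2}\|\chi\|_V\ge2b\,\|\chi\|_B^{3/2}.
\]
By \eqref{energy}, the absolutely continuous function
$z(t):=e^{-2\omega t}\|\chi(t)\|_B^2$ therefore satisfies
\[
 z'(t)\le-4b\,e^{-\omega t/2}z(t)^{3/4}\qquad\text{for a.a.\ }t.
\]
In particular $z$ is nonincreasing. If $z(t)>0$, we can integrate the
derivative of $z^{1/4}$ over $(0,t)$, and we find
\[
 0<z(t)^{1/4}\le\|\chi(0)\|_B^{1/2}
 -\frac{2b}{\omega}\bigl(1-e^{-\omega t/2}\bigr).
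\]
Consequently, for $t\in(0,T]$,
\begin{equation}\label{threshold}
 \phi(t)=\phi^*(t)\quad\text{whenever}\quad
 \rho>R(t):=M+\frac{\omega^2\,\|\phi_0-\phi^*(0)\|_B}
 {4\kappa^2\bigl(1-e^{-\omega t/2}\bigr)^2}.
\end{equation}
The function $R$ is continuous, nonincreasing and independent of~$\rho$. Take
any positive $\rho^*\ge R(T)$. If $\rho>\rho^*$, there is $T^*\in(0,T)$ with
$\rho>R(T^*)$, and \eqref{threshold} applies to every $t\in[T^*,T]$. This
proves~(ii).\qed

\begin{remark}
By \eqref{threshold}, the sliding mode can be made to start arbitrarily early
on any domain, with $T^*=O(\rho^{-1/2})$ as $\rho\to\infty$. On small domains,
the comparison argument of \cite{CGM} gives the better rate $O(\rho^{-1})$.
That rate is not part of the theorem stated there, and the argument above does
not recover it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADS} S.\,N. Antontsev, J.\,I. D\'{\i}az, S. Shmarev,
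\emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{BCGMR} V. Barbu, P. Colli, G. Gilardi, G. Marinoschi, E. Rocca,
Sliding mode control for a nonlinear phase-field system, arXiv:1506.01665.

\bibitem{BD} P. B\'egout, J.\,I. D\'{\i}az, Finite time extinction for a class
of damped Schr\"odinger equations with a singular saturated nonlinearity,
arXiv:2111.10136.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CH} J.\,W. Cahn, J.\,E. Hilliard, Free energy of a nonuniform
system.~I. Interfacial free energy, \emph{J. Chem. Phys.} \textbf{28} (1958),
258--267.

\bibitem{CG} R. Carles, C. Gallo, Finite time extinction by nonlinear damping
for the Schr\"odinger equation, \emph{Comm. Partial Differential Equations}
\textbf{36} (2011), 961--975.

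\bibitem{CGM} P. Colli, G. Gilardi, G. Marinoschi, Solvability and sliding mode
control for the viscous Cahn--Hilliard system with a possibly singular
potential, arXiv:2004.00982.

\bibitem{CGMR} P. Colli, G. Gilardi, G. Marinoschi, E. Rocca, Sliding mode
control for a phase field system related to tumor growth, arXiv:1706.03564.

\bibitem{CM} P. Colli, D. Manini, Sliding mode control for a generalization of
the Caginalp phase-field system, arXiv:1911.01481.

\bibitem{Co} M. Colturato, On a class of conserved phase field systems with a
maximal monotone perturbation, arXiv:1609.00127.

\bibitem{GT} D. Gilbarg, N.\,S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka, I. Paw\l ow, Subdifferential
operator approach to the Cahn--Hilliard equation with constraint,
\emph{J. Differential Equations} \textbf{117} (1995), 320--356.

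\bibitem{NC} A. Novick-Cohen, On the viscous Cahn--Hilliard equation, in
\emph{Material Instabilities in Continuum Mechanics}, Oxford Univ. Press,
New York, 1988, 329--342.

\bibitem{Ut} V.\,I. Utkin, \emph{Sliding Modes in Control and Optimization},
Springer, Berlin, 1992.

\end{thebibliography}
\end{document}
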